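# Objective Evidence from Perspectival Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

Healey argues that perspectival measurement outcomes are objective evidence for quantum theory because the environment will never let us realize an extended Wigner's friend scenario. I show that the evidence can be made objective without that premise, and I determine what the premise demands of the environment. Let a scenario be run $n$ times, with an arbitrary, irretrievable leak of information about the friends' outcomes. The ideal scenario can be restored on almost all runs, with the records of those runs intact, if and only if the information leaked is $o(n)$. In the basic one-friend scenario, every strategy yields a vanishing Local Friendliness violation per run if and only if the information withheld is $o(n)$. The friends' exact frequencies, and their posterior over any countable family of rival hypotheses up to vanishing error, fit in a report carrying $o(n)$ information. So publishing this evidence changes neither condition. The statistics can be public facts even while the outcomes they summarize violate Local Friendliness almost maximally.

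**Keywords** Wigner's friend . Local Friendliness . Perspectives . Decoherence . Evidence . Objectivity

## 1. Introduction

More than sixty years after Wigner described his friend's measurement [1], extensions of his scenario (EWFSs) have made it hard to regard every observed outcome as an absolute fact [2, 3]. Yet the case for quantum theory rests on the statistics of observed outcomes. Anyone who takes outcomes to be relative must explain how those statistics can be objective evidence.

Healey [4–6] offers an explanation. He grants that realizing a paradoxical EWFS would threaten the objectivity of our knowledge. But he argues that an EWFS needs isolation, that the environment prevents isolation, and that all actual outcomes are therefore assessed at what is in effect one shared context. This makes objectivity depend on the permanent failure of an experimental program that is now under way [7, 8]. It also leaves open how much the environment must learn before a paradox is excluded.

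I remove the dependence and answer the question. Section 2 describes $n$ runs of an arbitrary EWFS and divides the information in the friends' outcomes into a leaked part $I$ and a withheld part $W$. Section 3 proves two theorems. The first says that any leak can be repaired at a cost of at most $2\sqrt{nI}$ runs, and that this order is optimal. The second says that, in the basic scenario with $d$ outcomes, the largest attainable violation summed over runs lies between $W^2/(2d^4n)$ and $8W$.

Section 4 applies these theorems to evidence. Healey's argument secures objective evidence only where there is no paradox. I show that it can also be secured where the paradox is realized at full strength, and from the very outcomes that give rise to it.

## 2. Friends, Leaks and Local Friendliness

For Healey, a claim about an outcome is assessed at a physical context in which the relevant reduced state is robustly diagonal. A fact is *immanently objective* if it holds at every context at which it is assessed. It can serve as data once inquirers share such a context. The trouble with an EWFS is that a super-observer may undo a friend's measurement, so that its outcome never reaches a shared context.

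Could the friend report first? It is usual to suppose that no information about her outcome may escape (see [9] for a recent statement). Deutsch [10] noted that she may safely say that she saw some outcome. The closest work to mine is by Baumann [11], who studied a single run with a partly informative message and found that the violation fades as the message becomes more informative. Rivlin, Engineer and Baumann [12] studied decoherence inside the laboratory numerically. Moreno et al. [13] quantified departures from absoluteness.

Evidence, however, concerns many runs at once. Poulin [14] showed that a coarse measurement of frequencies barely disturbs a large ensemble, whereas an exact one disturbs it greatly. I will allow exact reports, and indeed any leak that leaves the records intact, however it is correlated across runs.

All Hilbert spaces are finite-dimensional and all logarithms are natural. After the friends have measured, an outsider assigns one ideal run the state

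$$|\psi\rangle=\sum_c\sqrt{p(c)}\,|c\rangle .$$

Here $c$ lists the friends' outcomes and takes $d\ge2$ values, each with Born probability $p(c)>0$. The orthonormal vectors $|c\rangle$ describe everything involved in that run, including the records and the environment inside the laboratories. For a string $\mathbf c=(c_1,\dots,c_n)$, write $p(\mathbf c)=\prod_i p(c_i)$.

A *leak* turns $|\psi\rangle^{\otimes n}$ into

$$\sum_{\mathbf c}\sqrt{p(\mathbf c)}\,|\mathbf c\rangle\,|e_{\mathbf c}\rangle_{EG},\tag{1}$$

where the unit vectors $|e_{\mathbf c}\rangle$ are arbitrary. The external environment $E$ is forever beyond the super-observers' control, while $G$ remains within it. This form covers every interaction that leaves the records intact. If other contents of the laboratories have changed, the super-observers can prepare a fresh $|\mathbf c\rangle$, controlled on the records, and swap the old contents into $G$.

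Let $\sigma_{\mathbf c}$ be the reduced state of $|e_{\mathbf c}\rangle$ on $E$. Let $C_i$ be the outcome of run $i$, $C_S$ the outcomes of a set $S$ of runs, and $C$ the whole string. In the state $\sum_{\mathbf c}p(\mathbf c)|\mathbf c\rangle\langle\mathbf c|\otimes\sigma_{\mathbf c}$, define the *leaked* and *withheld* information by

$$I=I(C;E),\qquad W=H(C|E).$$

These are the von Neumann mutual information and conditional entropy, and $I+W=nH(p)$.

One can ask two questions about a leak. The first is whether the ideal scenario survives it. A *repair* fixes a set $S$ of retained runs and sacrifices the others. It then applies an isometry $\sum_u|u\rangle\langle u|\otimes V_u$, where $u$ ranges over the values of $C_S$ and $V_u$ acts on $G$ and the sacrificed runs. A repair does not touch $E$, change a retained record, or repeat a measurement. It is completed before the super-observers choose their settings.

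Let $\rho_i$ be the resulting state of run $i\in S$, and put $F_i=\langle\psi|\rho_i|\psi\rangle$. Any later protocol on that run has outcome probabilities within $\sqrt{1-F_i}$ of the ideal ones in total variation. The *cost* of the leak is

$$L=\inf_{\text{repairs}}\Big[\,n-|S|+\sum_{i\in S}(1-F_i)\Big].$$

The second question is whether any paradox survives. Write $P(a|x)$ for the distribution of the super-observers' answers in a run, given their settings. Each super-observer who has a friend has one setting, *ask*, which consists in reading her record. The behaviour $P$ is *Locally Friendly* (LF) if

$$P(a|x)=\sum_c\mu(c)\,P_c(a|x),$$

where $\mu$ is a probability distribution and each $P_c$ is a no-signalling behaviour in which every friend who is asked returns her entry of $c$. Absoluteness of outcomes, locality and free choice together imply this form [3, 15].

I allow a very general *test* of Local Friendliness. The super-observers fix a set $S$ of runs. Without touching $E$, they may perform any joint operation that preserves the joint state of $C_S$ and $E$. They then separate, and each chooses a setting for every run in $S$, uniformly and independently. Each makes an arbitrary measurement on his entire wing, depending on all his settings, that returns an answer for every run. The only constraint is that its marginal on the runs where he asks is the measurement of his friend's records.

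Let $P_i$ be the behaviour of run $i$, averaged over the settings of the other runs. Let $\Delta_i$ be its distance from the nearest LF behaviour, measured by the largest total variation distance over settings.

In the *basic scenario*, one friend, Charlie, measures half of a pure entangled pair in its Schmidt basis. Alice controls his laboratory and Bob holds the other particle, so $|c\rangle=|c\rangle_A|c\rangle_B$ with both families orthonormal. Alice and Bob each have two settings. Let $A_0$ be a $\pm1$-valued function of Charlie's answer, fixed in advance for each run, and let $A_1,B_0,B_1$ be the other $\pm1$-valued answers. An LF behaviour satisfies [7, 11]

$$\beta=\langle A_0B_0\rangle+\langle A_0B_1\rangle+\langle A_1B_0\rangle-\langle A_1B_1\rangle\le2 .$$

The *total violation* $X$ is the supremum of $\sum_{i\in S}(\beta_i-2)$ over all tests.

## 3. Two conditions on the environment, neither of which is isolation

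The tools of this section are familiar. The average over subsets goes back to Han [16]. Combining a chain rule with a change of purification is a technique from quantum parallel repetition [17]. The sacrificed runs act much like the reference frames that permit Bell violations under a superselection rule [18]. The proof of (5) extends the idea that an outcome an outsider can predict cannot support nonlocal correlations [19].

What is needed first is a single operation that improves all the retained runs at once without changing their records.

*Repair*  For every leak and every $S$ there is a repair after which each $\rho_i$, $i\in S$, has nonnegative entries in the basis $|c\rangle$, has diagonal $p$, and satisfies

$$F_i\ge e^{-I(C_i;E|C_{S\setminus i})},\qquad \sum_{c,c'}\langle c|\rho_i|c'\rangle\ge e^{H(C_i|E\,C_{S\setminus i})}.\tag{2}$$

*Proof.* Write (1) as $\sum_u\sqrt{p(u)}\,|u\rangle|\phi_u\rangle$. The vector $|\phi_u\rangle$ purifies $\sigma_u$, the state of $E$ given $C_S=u$. So does

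$$|\hat\phi_u\rangle=(\sqrt{\sigma_u}\otimes1)\sum_j|j\rangle_E|j\rangle .$$

Purifications of one state are related by an isometry on the purifying system, enlarged if necessary. Choose $V_u$ to take $|\phi_u\rangle$ to $|\hat\phi_u\rangle$. Since $\langle\hat\phi_{u'}|\hat\phi_u\rangle=\operatorname{Tr}\sqrt{\sigma_{u'}}\sqrt{\sigma_u}\ge0$, we obtain

$$\langle c|\rho_i|c'\rangle=\sqrt{p(c)p(c')}\;\mathbb E_w\operatorname{Tr}\sqrt{\sigma_{cw}}\sqrt{\sigma_{c'w}},\tag{3}$$

where $w$ is the value of $C_{S\setminus i}$. This gives the claims about the entries.

Fix $w$. Put $\tau_c=\sigma_{cw}$ and $\tau=\sum_cp(c)\tau_c$. Let $D_c=D(\tau_c\|\tau)$ be the relative entropy and $\chi_w=\sum_cp(c)D_c$. Let $\tau_c$ have eigenvalues $a_j$ with eigenvectors $|\alpha_j\rangle$, and let $\tau$ have eigenvalues $b_k$ with eigenvectors $|\gamma_k\rangle$. Jensen's inequality with weights $a_j|\langle\alpha_j|\gamma_k\rangle|^2$, omitting zero weights, gives

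$$\operatorname{Tr}\sqrt{\tau_c}\sqrt\tau=\sum_{j,k}a_j|\langle\alpha_j|\gamma_k\rangle|^2\sqrt{b_k/a_j}\ \ge\ e^{-D_c/2}.$$

For positive numbers $t_c$, put $M=\sum_cp(c)t_c\sqrt{\tau_c}$. By Cauchy–Schwarz and Jensen,

$$\operatorname{Tr}M^2\ge(\operatorname{Tr}M\sqrt\tau)^2\ge\exp\Big(2\sum_cp(c)\ln t_c-\chi_w\Big).$$

Average over $w$, using Jensen once more and $\mathbb E_w\chi_w=I(C_i;E|C_{S\setminus i})$. By (3), the choice $t_c=1$ gives the first inequality in (2). The choice $t_c=p(c)^{-1/2}$ gives the second, because independence of the runs makes $H(p)-I(C_i;E|C_{S\setminus i})$ equal to $H(C_i|E\,C_{S\setminus i})$. ∎

It remains to choose $S$. Let $g_k$ be the average of $I(C_i;E|C_{S\setminus i})$ over all sets $S$ of size $k$ and all $i\in S$. Then

$$0\le g_1\le\dots\le g_n,\qquad\sum_{k=1}^ng_k=I.\tag{4}$$

The sum is the chain rule, averaged over all orderings of the runs. The inequalities hold because independence gives $I(C_i;E|C_T)=I(C_i;E\,C_T)$, which cannot decrease as $T$ grows.

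*Survival*  For every scenario, every leak and every $0\le s<n$, some repair sacrifices $s$ runs and leaves the others with mean infidelity $1-F_i$ at most $I/(s+1)$. Hence

$$L\le2\sqrt{nI}.$$

Conversely, if $L<n/2$ then $I\le n\,h(L/n)+L\ln d$, where $h$ is the binary entropy. So for a fixed scenario and any sequence of leaks, $L=o(n)$ if and only if $I=o(n)$.

*Proof.* By (4), $(s+1)g_{n-s}\le I$. So for some $S$ of size $n-s$, the mean of $I(C_i;E|C_{S\setminus i})$ over $i\in S$ is at most $I/(s+1)$. The first claim follows from (2) and $1-e^{-t}\le t$. Thus $L\le s+nI/(s+1)$. Take $s=\lfloor\sqrt{nI}\rfloor$ if this is less than $n$, and otherwise use $L\le n$.

For the converse, take any repair that sacrifices $s$ runs and has cost $L'<n/2$. Put $\varepsilon_i=1-F_i$, and let $\rho_S$ be the state of the retained runs. The total state is pure, and given $C_S$ the state of everything outside those runs is also pure. So the information about $C_S$ outside those runs is $H(\rho_S)$. Data processing and subadditivity give

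$$I(C_S;E)\le H(\rho_S)\le\sum_{i\in S}H(\rho_i).$$

Each $\rho_i$ is supported on the span of the $|c\rangle$. Dephasing it in a basis containing $|\psi\rangle$ shows that $H(\rho_i)\le h(\varepsilon_i)+\varepsilon_i\ln d$. Also $I\le I(C_S;E)+s\ln d$. Since $h$ is concave, and increasing on $[0,1/2]$, these combine to give $I\le n\,h(L'/n)+L'\ln d$. Let $L'$ tend to $L$. ∎

The square root cannot be improved, even for classical messages.

*Sharpness*  Let the outcomes be equiprobable values $\pm1$, and let $n=b\ell$ with $\ell\ge16$. There is a public message of $b$ bits for which $L\ge\sqrt{nb}/64\ge\sqrt{nI}/64$.

*Proof.* Divide the runs into $b$ blocks of length $\ell$, and choose $\omega$ with $\sin^2\omega=\ell^{-1/2}$. For a block whose outcomes sum to $m$, announce $r=\pm1$ with probability $(1+r\cos\omega m)/2$. Then $I\le b\ln2$. It suffices to show that each block contributes at least $\sqrt\ell/64$ to the cost of any repair. This is immediate if the number $s$ of runs sacrificed in the block exceeds $\sqrt\ell/2$, so suppose it does not.

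Averaging over the sacrificed outcomes multiplies the cosine by $\cos^s\omega$. Fix a retained run $i$ and the other retained outcomes, and let $m'$ be the sum of those in its block. The two values of $C_i$ give distributions of $r$ at total variation distance

$$t=|\cos^s\omega\,\sin\omega\,\sin\omega m'|.$$

Any purifications of the corresponding states of $E$ have overlap at most $\sqrt{1-t^2}\le1-t^2/2$ in modulus. Now $2F_i-1$ is the mean real part of that overlap. Therefore

$$1-F_i\ge\tfrac14\,\mathbb E\,t^2=\tfrac18\cos^{2s}\omega\,\sin^2\omega\,\big(1-\cos^{\ell-s-1}2\omega\big).$$

Here $\cos^{2s}\omega\ge1-s/\sqrt\ell\ge1/2$. Since $\ell-s-1\ge\ell/2$, the last factor is at least $1-e^{-\sqrt\ell}\ge1/2$. So each of at least $\ell/2$ retained runs contributes at least $1/(32\sqrt\ell)$. ∎

A leak may spoil the ideal scenario and still leave a weaker paradox. Excluding that takes a much stronger condition.

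*Suppression*  For every scenario, leak and test,

$$\sum_{i\in S}\Delta_i\le W/q,\tag{5}$$

where $q$ is the probability that all the friends are asked in a given run. In the basic scenario, every leak satisfies

$$\frac{W^2}{2d^4n}\le X\le8W.\tag{6}$$

So in that scenario, $X=o(n)$ if and only if $W=o(n)$.

*Proof of the upper bounds.* Let $U\subseteq S$ be the random set of runs in which all the friends are asked. Fix $i$ and put $T=U\setminus\{i\}$, which is independent of the settings $x$ of run $i$. Imagine an outsider who learns $T$ and the answers $C_T$, and then measures $E$ to make the best possible guess $\hat C$ of $C_i$.

The best probability of guessing a classical variable $Y$ from a quantum system $Z$ is $e^{-H_{\min}(Y|Z)}$ [20], and $H_{\min}(Y|Z)\le H(Y|Z)$ [21]. So her error probability $\delta_i$ is at most $\mathbb E_T\,H(C_i|E\,C_T)$.

For each fixed $U$, the chain rule and strong subadditivity give

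$$\sum_{i\in U}H(C_i|E\,C_{U\setminus i})\le H(C_U|E)\le W.$$

The last step uses the fact that a classical variable has nonnegative conditional entropy. The event $i\in U$ has probability $q$ and is independent of $U\setminus\{i\}$. Taking expectations therefore gives $q\sum_i\delta_i\le W$.

Now consider the joint distribution $R(a,\hat c\,|x)$ of the answers in run $i$ and the guess. Sum over one super-observer's answer. The only part of his measurement that still matters is its marginal on $T$. That is the measurement of his friend's records whatever his setting in run $i$, and if he has no friend nothing of his measurement matters. So the sum does not depend on his setting. It follows that the distribution of $\hat C$ is independent of $x$, and that the behaviour conditional on $\hat C$ is no-signalling.

Replace the answer of each friend who is asked by her entry of $\hat C$. Given $\hat C$ this is a local operation, so the new behaviour is LF. By no-signalling, the probability that some asked friend's answer differs from her entry of $\hat C$ is unchanged if the other friends are asked too. It is therefore at most $\delta_i$. Hence $\Delta_i\le\delta_i$, which proves (5).

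In the basic scenario $q=1/2$. The replacement changes only the two correlators containing $A_0$, each by at most $2\delta_i$. So $\beta_i\le2+4\delta_i$, and $X\le8W$.

*Proof of the lower bound.* By (4), the nonnegative numbers $H(p)-g_k$ sum to $W$. Since $\sum_{k\le n}k^{-1/2}\le2\sqrt n$, some $k$ has $H(p)-g_k\ge W/(2\sqrt{nk})$. Choose $S$ of size $k$ on which $\eta_i=H(C_i|E\,C_{S\setminus i})$ has at least this mean. By Cauchy–Schwarz,

$$\sum_{i\in S}\eta_i^2\ge W^2/(4n).$$

Apply *Repair*. The off-diagonal entries of $\rho_i$ sum to at least $e^{\eta_i}-1\ge\eta_i$. So there are $c\ne c'$ with $v=2\langle c|\rho_i|c'\rangle\ge2\eta_i/d^2$. Put $\lambda=p(c)+p(c')$. Positivity of $\rho_i$ gives $v\le\lambda\le1$.

In each wing, let $\mathsf Z$ and $\mathsf X$ be the Pauli operators on the span of the vectors labelled $c$ and $c'$. On that span take

$$A_0=\mathsf Z,\qquad A_1=\mathsf X,\qquad B_{0,1}=\cos\theta\,\mathsf Z\pm\sin\theta\,\mathsf X,$$

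and let all four be $+1$ elsewhere. Then $A_0$ is a function of Charlie's record, and

$$\beta_i=2(1-\lambda)+2\lambda\cos\theta+2v\sin\theta .$$

The best choice of $\theta$ gives

$$\beta_i-2=2\big(\sqrt{\lambda^2+v^2}-\lambda\big)=\frac{2v^2}{\sqrt{\lambda^2+v^2}+\lambda}\ge\frac{v^2}{2}\ge\frac{2\eta_i^2}{d^4}.\tag{7}$$

These measurements act on separate runs, so together they form a test. Summing over $S$ completes the proof. ∎

*Suppression* supplies the quantitative premise that Healey's appeal to decoherence needs. If the environment learns all but $o(n)$ of the information, no collective strategy produces an appreciable violation per run. I do not doubt that ordinary laboratories meet this condition. But it does not follow merely from the impossibility of isolation. In the basic scenario, an environment that captures 99% of the information, in any manner whatever, leaves a violation per run bounded away from zero.

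## 4. The friends' outcomes are perspectival but their evidence is objective

Suppose now that an EWFS is realized. The friends' evidence can be secured in three steps:

1. Compressing it into a report that carries $o(n)$ information.
2. Publishing the report, so that it is assessable both inside and outside the laboratories.
3. Checking that publication affects neither condition of section 3.

For the first step, consider hypotheses $\mathsf H_0,\mathsf H_1,\dots$, each assigning a probability $\mathsf H_j(\mathbf c)$ to the outcome strings of each length. Let $\mathsf H_0(\mathbf c)=p(\mathbf c)$ be the quantum prediction. The rivals are arbitrary, and may posit drift, memory or hidden determinism. Fix a prior $\pi_j$ with $\pi_0>0$.

*Evidence*  There are reports $R=r_n(C)$ with $H(R)=o(n)$ under the Born distribution that determine, for every outcome string, both the exact frequency table and the posterior over all the hypotheses. The $\ell^1$ error in the posterior tends to zero uniformly in the string.

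*Proof.* Put $m=\lceil\sqrt n\rceil$, $\kappa=\sum_{j\ge m}\pi_j$ and $\epsilon=\max(\sqrt\kappa,1/n)$. Both $\kappa$ and $\epsilon$ tend to zero. The report gives the frequency table and the first $m$ posterior probabilities, rounded down to multiples of $\epsilon/m$. If the remaining hypotheses have total posterior above $\epsilon$, it also gives the whole string. The $\ell^1$ error is thus always at most $2\epsilon$.

Under the Born distribution, the expected posterior of the remaining hypotheses is at most

$$\sum_{\mathbf c}p(\mathbf c)\,\frac{\sum_{j\ge m}\pi_j\mathsf H_j(\mathbf c)}{\pi_0\,p(\mathbf c)}=\frac\kappa{\pi_0}.$$

By Markov's inequality, the whole string is reported with probability at most $\sqrt\kappa/\pi_0$. Hence

$$H(R)\le d\ln(n+1)+m\ln(mn+1)+\ln2+\frac{\sqrt\kappa}{\pi_0}\,n\ln d=o(n).\qquad∎$$

The frequency table alone fixes the exact likelihood of every hypothesis on which the runs are exchangeable. Any fixed finite collection of priors can be served by joining their reports together.

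For the second step, the friends compile the report while all their outcomes are still facts relative to their own context. If there are several friends, they confer through channels under the super-observers' coherent control. They keep one copy of the report, and any scratch work, in $G$. They release another copy into $E$, where it may be read and duplicated without limit. The third step is then the main result.

*Objectivity*  Take any scenario and any sequence of leaks, and let the friends also publish the report of *Evidence*.

(i) The condition $L=o(n)$ holds with publication if and only if it holds without it. In the basic scenario the same is true of $X=o(n)$.

(ii) The repairs used to prove *Survival* and *Suppression* can leave the friends' copy of the report untouched. It then agrees with the public copy with certainty, even if every retained measurement is later undone.

In particular, an otherwise ideal EWFS can be realized on all but $o(n)$ runs, with mean fidelity tending to one, after the evidence from all $n$ runs has been published.

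*Proof.* Publication raises $I$, and lowers $W$, by $I(C;R|E)$. This lies between $0$ and $H(R)=o(n)$. So (i) follows from *Survival* and *Suppression*.

For (ii), the state of the enlarged environment given $C_S=u$ has the form $\sum_r\Pr(r|u)\,|r\rangle\langle r|\otimes\sigma_{u,r}$. The purification used in *Repair* is therefore

$$\sum_r\sqrt{\Pr(r|u)}\;|r\rangle|r\rangle\,(\sqrt{\sigma_{u,r}}\otimes1)\sum_j|j\rangle|j\rangle .$$

Identify the second $|r\rangle$ with the friends' copy. For each $r$, the remaining factor purifies $\sigma_{u,r}$ both before and after the repair. So $V_u$ can be chosen to use that copy only as a control. Later operations on the retained runs act on neither copy.

If nothing else leaks, then $I=H(R)=o(n)$, and the last claim follows from *Survival*. ∎

By Healey's own standard, the report states an immanently objective fact. It is assessable at the friends' context and at the context outside, and the records at the two agree. It stands on the same footing as a report from an ordinary laboratory.

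When only the frequency table is published, the price of repair does not even grow with $n$.

*Exact Frequencies*  Suppose the only leak is the exact frequency table. Before repair, the reduced state of every run is exactly diagonal. After a repair that sacrifices any $s$ runs, every other run can have

$$F_i\ge\frac{s+1}{s+d}.$$

*Proof.* Changing one outcome changes the table, so tracing out $E$ and the other runs removes every off-diagonal entry.

Given $C_{S\setminus i}$, the report is equivalent to the table of relative frequencies $f$ among run $i$ and the $s$ sacrificed runs. By symmetry, $C_i$ has distribution $f$ given that table. Jensen's inequality and $\mathbb E f(c)^2=p(c)^2+p(c)(1-p(c))/(s+1)$ give

$$I(C_i;E|C_{S\setminus i})=\mathbb E\,D(f\|p)\le\ln\mathbb E\sum_c\frac{f(c)^2}{p(c)}=\ln\frac{s+d}{s+1}.$$

Now apply (2). ∎

This repair is simple to describe. The retained records and the report determine the table of the sacrificed runs. Those runs are in the uniform superposition of the strings with that table, and the repair rotates this known vector to a blank state.

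In the basic scenario with two equiprobable outcomes, sacrificing a single run already restores a paradox. For $s=1$ the trace in (3) is $1/2$ when $c\ne c'$, so $v=1/2$ and $\lambda=1$. By (7), each of the other $n-1$ runs then has $\beta_i=\sqrt5>2$.

The paradox can also be made almost total. Use the three-friend GHZ scenario [2, 22], in which each friend measures $\mathsf X$ on one particle of $(|000\rangle+|111\rangle)/\sqrt2$, so that $d=4$. Each super-observer either asks, or undoes the measurement and measures $\mathsf Y$. In an ideal run, the product of the answers is $+1$ when all ask and $-1$ when exactly one asks. A repaired run fails each of these four conditions with probability at most $1-F_i$, since the projector onto failure annihilates $|\psi\rangle$.

An LF behaviour fails them with average probability at least $1/4$. To see this, fix $c$ and draw the answers $y$ for the setting in which nobody asks. By no-signalling, $c$ and $y$ together reproduce the answers for every setting. But no values of $c$ and $y$ meet all four conditions, since the four products multiply to $+1$ and their required values multiply to $-1$.

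In the spirit of [13], write the mean behaviour of the retained runs as a mixture of an LF behaviour, with weight $\alpha$, and any other behaviour. The two failure bounds and *Exact Frequencies* give

$$\alpha\le\frac{12}{s+4}.$$

So the friends may publish the exact frequencies of arbitrarily many runs. If 1,196 runs are sacrificed, absolute outcomes obeying locality and free choice can account for at most 1% of the behaviour of the rest.

This example also bears on Healey's criterion for when there is an outcome. Publication of the table is an irreversible interaction with the external environment, and it leaves the state of every run exactly diagonal. Applied run by run, a test of diagonality would certify all the outcomes at the outside context. Yet those same records go on to violate Local Friendliness. The requirement that diagonality be robust must therefore include robustness under joint operations on several runs. In the basic scenario, *Suppression* shows what it takes to exclude such violations on average: the withheld information must be $o(n)$.

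These results have limits. They assume the ideal control that defines a super-observer, and a general repair may be computationally hard. They concern the behaviours of individual runs, and do not say that the joint state of all runs is restored. I have not closed the gap between the quadratic and linear bounds in (6), although the threshold does not depend on it. And like Healey, I rely on the norm that a trustworthy colleague's report is to be accepted, so I offer no new reply to Adlam's doubts [23] about whether perspectival views are entitled to that norm.

What is no longer needed is the prediction that no EWFS will be realized. If one is, the friends can make their evidence public before their outcomes are undone, and the paradox will remain.
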